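# A short proof that the deformation complex of a *d*-algebra is a (*d*+1)-algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tamarkin proved that the deformation complex of a $d$-algebra, shifted by $d$, is naturally a homotopy $(d+1)$-algebra. We give a direct proof. The structure is defined by two formulas, and all its relations follow from the fact that one explicit subspace of a tensor product of two Poisson algebras is a subalgebra. The only tools are free algebras and tensor products.

## 1. Introduction

Let $k$ be a field of characteristic zero and $d$ an integer. A *$d$-algebra* is a graded Poisson algebra whose bracket has degree $1-d$. A *homotopy $d$-algebra* structure on a graded space $V$ is a differential, vanishing on $1$, of the cofree conilpotent counital $d$-coalgebra on $V[d]$. This dg coalgebra is denoted $V^\vee$. The *deformation complex* $\operatorname{Def}(V)$ is the dg Lie algebra of all coderivations of $V^\vee$.

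**Theorem** (Tamarkin [T]). *Let $V$ be a homotopy $d$-algebra, with no finiteness or boundedness assumption. Then*
$$Z=\operatorname{Def}(V)[-d]\cong\operatorname{Hom}(V^\vee,V)$$
*has a canonical homotopy $(d+1)$-algebra structure with the following properties.*

**(a)** *Its $L_\infty$ part is the dg Lie algebra $\operatorname{Def}(V)$, with no higher brackets.*

**(b)** *It is natural: an isomorphism $V_1^\vee\cong V_2^\vee$ induces, functorially, an isomorphism $Z_1^\vee\cong Z_2^\vee$ whose linear part is conjugation of coderivations.*

*If $V$ is a dg $d$-algebra, then $\operatorname{Hom}(V^\vee,V)$ also has a convolution product and a convolution bracket, and:*

**(c)** *The $C_\infty$ part of the structure is the convolution product, with no higher products.*

**(d)** *The convolution bracket is homotopy trivial: the dg Lie algebra $Z[d-1]$ that it defines is $L_\infty$-isomorphic to the same complex with zero bracket.*

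### Previous proofs

The theorem is an algebraic version of Kontsevich's higher Deligne conjecture [K]. I know of three approaches to it.

1. Tamarkin [T] represents the formal automorphisms of $V^\vee$ by a $d$-bialgebra. He uses the Milnor–Moore and Poincaré–Birkhoff–Witt theorems to extract and identify a Lie bialgebra of primitive elements, and then takes its Chevalley–Eilenberg complex. Shoikhet [Sh] gives a detailed account and extends the method to deformation complexes of operad maps.

2. Calaque and Willwacher [CW] construct an operad of decorated trees, twist it, and write down an explicit map to it from the operad of homotopy $(d+1)$-algebras. This is the most direct earlier route. Compatibility with the differentials is a case-by-case calculation, which they describe as "a bit lengthy" and illustrate in a few cases.

3. One can combine Lurie's theory of centers [L, §5.3] with the Poisson additivity theorem of Rozenblyum and Safronov [Sa], and then identify the center with the deformation complex. For this identification see Ginot–Yalin [GY] and the recent paper of Farr [F].

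### What is new

The contribution of this paper is the proof. Let $(A,Q)$ be the dg algebra dual to $V^\vee$, and let $R$ be the free $(d+1)$-algebra on which we need a differential $D$. Shifting the bracket of $R$ makes the square-zero extension $\widetilde R=k\oplus\varepsilon R$, with $|\varepsilon|=-1$, into a $d$-algebra. Since $A$ is free, there is a tautological morphism
$$1+\varepsilon X\colon A\to\widetilde R\otimes A .$$
We *define* $D$ by requiring $(D+X)^2=0$ on the generators of $A$. The Lemma in §3 shows that the elements killed by $(D+X)^2$ form a subalgebra. So the equation holds on all of $A$, and $D^2=0$ follows.

The whole existence proof is §3. It uses no bialgebras, Milnor–Moore or PBW theorem, tree operads, homotopy transfer, formality or additivity. Its one computation uses the commutativity and the Leibniz rule of $R$, once each.

Two ideas are borrowed. Considering morphisms $A\to E\otimes A$ with $E$ a $d$-algebra is the central idea of [T]; here existence needs only $E=\widetilde R$ and $E=\widetilde R\otimes\widetilde R$. Obtaining a Chevalley–Eilenberg differential from an odd parameter is in the spirit of Ševera's differentiation procedure [Še], which builds on an idea of Kontsevich.

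## 2. Conventions

This section only fixes notation and signs. Differentials have degree $1$. An operator on one tensor factor acts on a tensor product by the Koszul sign rule and keeps its name.

### Algebras

A *derivation* $\xi$ of an $n$-algebra satisfies
$$\xi(ab)=\xi a\cdot b+(-1)^{|\xi||a|}a\cdot\xi b,\qquad \xi\{a,b\}=\{\xi a,b\}+(-1)^{|\xi|(|a|+n-1)}\{a,\xi b\}.$$
The axioms of an $n$-algebra say that the product is associative and graded commutative, that $\{a,-\}$ is a derivation of degree $|a|+1-n$, and that
$$\{a,b\}=-(-1)^{(|a|+n-1)(|b|+n-1)}\{b,a\}.$$

The tensor product of two $n$-algebras is an $n$-algebra, with the usual product and the bracket $\{\,,\}=\{\,,\}'+\{\,,\}''$, where
$$
\begin{aligned}
\{a\otimes v,b\otimes w\}'&=(-1)^{|v|(|b|+n-1)}\{a,b\}\otimes vw,\\
\{a\otimes v,b\otimes w\}''&=(-1)^{|b|(|v|+n-1)}ab\otimes\{v,w\}.
\end{aligned}\tag{1}
$$
This tensor product is associative. We write $\{\,,\}$ for brackets when $n=d$, and $[\,,]$ when $n=d+1$.

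### Duals

We replace coalgebras by their duals. The graded dual $U^*$ of any graded space $U$ carries its linearly compact topology. The continuous maps between duals are exactly the transposes of linear maps, so dualizing loses nothing. Tensor products are completed:
$$U_1^*\otimes U_2^*=(U_1\otimes U_2)^*,\qquad U^*\otimes V=\operatorname{Hom}(U,V)\quad\text{for discrete }V.$$
They are associative and exact. Sums of pure tensors may be infinite, and identities between continuous maps can be checked on pure tensors. All maps between duals are continuous, and all subalgebras and ideals in them are closed.

A *complete $n$-algebra* is a unital $n$-algebra $E=\prod_{p\ge0}E_p$, where each $E_p$ is such a dual, $E_0=k$, and both operations add the weights $p$. Put $E^+=\prod_{p\ge1}E_p$. Morphisms preserve $1$ and $E^+$, but need not preserve weights. Tensor products of complete algebras are complete.

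The dual of the cofree $n$-coalgebra on $V[n]$ is the complete free $n$-algebra
$$F=F_n(V)=\prod_{p\ge0}\big(e_n(p)\otimes W^{\otimes p}\big)_{S_p},\qquad W=(V[n])^*,$$
where $e_n$ is the operad of unital $n$-algebras. No proper unital subalgebra of $F$ contains $W$.

Let $\theta\in W\otimes V=\operatorname{Hom}(V[n],V)$ be the identity map. It has degree $n$. For a linear map $f$ defined on $F$, the element $f\theta$ records the restriction of $f$ to $W$. Freeness therefore takes the following form.

* **(F1)** Morphisms $f\colon F\to E$ correspond bijectively to elements $f\theta\in E^+\otimes V$ of degree $n$.
* **(F2)** Derivations $\xi$ of $F$ correspond bijectively to elements $\xi\theta\in F\otimes V$.

The extensions from $W$ to $F$ converge because they send weight $p$ to weights $\ge p$ and $\ge p-1$, respectively.

### Homotopy algebras

A homotopy $n$-algebra structure on $V$ is thus a degree $1$ derivation $Q$ of $F$ with $Q^2=0$ and $Q\theta\in F^+\otimes V$. For a dg $n$-algebra $(V,\partial)$, it is the dual bar differential, given by
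$$Q\theta+\partial\theta+\tfrac12\{\theta,\theta\}=0\quad\text{in }F\otimes V.\tag{2}$$

Let $I\subset F$ be the ideal generated by all brackets. The *$L_\infty$ part* of a homotopy $n$-algebra is the differential induced on the free commutative algebra $F/I$. Its *$C_\infty$ part* is the differential induced on the free shifted Lie algebra $F^+/(F^+)^2$.

The $L_\infty$ part is a given dg Lie structure on $V[n-1]$ exactly when (2) holds modulo $I$, where only $\{\theta,\theta\}''$ survives. The $C_\infty$ part is a given dg commutative structure exactly when (2) holds modulo $(F^+)^2$, where only $\{\theta,\theta\}'$ survives.

### The deformation complex

Fix a homotopy $d$-algebra $V$. From now on $A=F_d(V)$, with generators $W$, canonical element $\theta$ and differential $Q$. Sending a coderivation to minus its transpose identifies $\operatorname{Def}(V)$ with
$$\mathfrak g=(\operatorname{Der}A,\,[Q,-]).$$
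By (F2), $\xi\mapsto\xi\theta$ identifies $\mathfrak g[-d]$ with $Z=A\otimes V=\operatorname{Hom}(V^\vee,V)$. The differential and bracket become
$$\partial_Z(\xi\theta)=[Q,\xi]\theta,\qquad[\xi\theta,\eta\theta]=[\xi,\eta]\theta .$$

Regard $Z$ as a discrete graded space, and put
$$R=F_{d+1}(Z),\qquad\text{with canonical element}\quad\Theta\in R^+\otimes Z=R^+\otimes A\otimes V,\quad|\Theta|=d+1.$$
We must construct a degree $1$ derivation $D$ of $R$ with $D^2=0$ and $D\Theta\in R^+\otimes Z$.

## 3. Existence

### The construction

Let $\varepsilon$ be a symbol of degree $-1$. Define $\widetilde R=k\oplus\varepsilon R$, with unit $1\in k$ and
$$\varepsilon r\cdot\varepsilon s=0,\qquad\{\varepsilon r,\varepsilon s\}=-\varepsilon[r,s].\tag{3}$$
This is a $d$-algebra. Antisymmetry and the Jacobi identity are inherited from $R$, because $|\varepsilon r|+d-1\equiv|r|+d\pmod2$, and the Leibniz rule is trivial. It is complete: give $\varepsilon1$ weight $1$, and give $\varepsilon R_p$ weight $p$ for $p\ge1$.

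By (F1) there is a unique morphism of $d$-algebras $\varphi\colon A\to\widetilde R\otimes A$ with
$$\boxed{\ \varphi\theta=\theta+\varepsilon(Q\theta+\Theta).\ }\tag{4}$$
Here and below we identify $A$ with $1\otimes A$. Modulo $\varepsilon R$, the morphism $\varphi$ is the identity. Hence $\varphi=1+\varepsilon X$ for a degree $1$ map $X\colon A\to R\otimes A$, and $X\theta=Q\theta+\Theta$. Extend $X$ to $R\otimes A$ by
$$X(r\otimes a)=(-1)^{|r|}r\cdot Xa.$$

By (F2) there is a unique degree $1$ derivation $D$ of $R$ with
$$\boxed{\ D\Theta=-X^2\theta.\ }\tag{5}$$

Modulo $\varepsilon R^+$, both $\varphi$ and $1+\varepsilon Q$ are morphisms, and they agree on $\theta$. Therefore
$$X\equiv Q\pmod{R^+}.\tag{6}$$
Since $Q^2=0$, this gives $D\Theta\in R^+\otimes Z$. It remains to prove $D^2=0$.

### The lemma

In $\widetilde R\otimes\widetilde R$, put
$$\sigma r=\varepsilon r\otimes1+1\otimes\varepsilon r,\qquad N=\varepsilon R\otimes\varepsilon R.$$
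Define $\mu\colon N\to R$ by $\mu(\varepsilon r\otimes\varepsilon s)=(-1)^{|r|}rs$.

**Lemma.** *For any degree $1$ derivation $D$ of $R$, the subspace*
$$K=k\oplus\{\,\sigma r+p\ :\ r\in R,\ p\in N,\ Dr+\mu p=0\,\}$$
*is a subalgebra of the $d$-algebra $\widetilde R\otimes\widetilde R$.*

*Proof.* Since $(\varepsilon R)^2=0$, we have $N\cdot N=N\cdot\sigma R=0$ and $\{N,N\}=0$. By (1) and (3), the remaining operations are
$$
\begin{aligned}
\sigma r\cdot\sigma s&=\varepsilon r\otimes\varepsilon s+(-1)^{(|r|+1)(|s|+1)}\varepsilon s\otimes\varepsilon r,\\
\{\sigma r,\sigma s\}&=-\sigma[r,s],\\
\{\sigma r,\varepsilon s\otimes\varepsilon t\}&=-\varepsilon[r,s]\otimes\varepsilon t-(-1)^{(|r|+d)(|s|+1)}\varepsilon s\otimes\varepsilon[r,t].
\end{aligned}
$$
Apply $\mu$ to the first and third lines. Commutativity and the Leibniz rule in $R$ give
$$
\begin{aligned}
\mu(\sigma r\cdot\sigma s)&=(-1)^{|r|}\big(rs-(-1)^{|r||s|}sr\big)=0,\\
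\mu\{\sigma r,\varepsilon s\otimes\varepsilon t\}&=-(-1)^{|r|+d+|s|}\big([r,s]t+(-1)^{(|r|+d)|s|}s[r,t]\big)=-(-1)^{|r|+d+|s|}[r,st].
\end{aligned}
$$
So for $p,q\in N$,
$$\mu\{\sigma r,q\}=-(-1)^{|r|+d}[r,\mu q],\qquad\mu\{p,\sigma s\}=-[\mu p,s],$$
where the second identity follows from the first by antisymmetry.

Now let $x=\sigma r+p$ and $y=\sigma s+q$ be homogeneous elements of $K$, so that $\mu p=-Dr$ and $\mu q=-Ds$. Their product $xy=\sigma r\cdot\sigma s$ lies in $\ker\mu\subset K$. Their bracket is
$$\{x,y\}=-\sigma[r,s]+\big(\{p,\sigma s\}+\{\sigma r,q\}\big).$$
It lies in $K$ precisely when
$$-D[r,s]+[Dr,s]+(-1)^{|r|+d}[r,Ds]=0,$$
and this holds because $D$ is a derivation. ∎

### Proof that $D^2=0$

Put $\nabla=D+X$ on $R\otimes A$. Then $\nabla\theta=Q\theta+\Theta$, so (5) says exactly that $\nabla^2\theta=0$. In other words, $\nabla^2$ kills $W$.

Consider the morphism of $d$-algebras
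$$\Phi=(1\otimes\varphi)\circ\varphi\colon A\to\widetilde R\otimes\widetilde R\otimes A.$$
For $a\in A$, write $Xa=\sum r_i\otimes a_i$ and $Xa_i=\sum r_{ij}\otimes a_{ij}$. Then
$$
\begin{aligned}
\Phi(a)&=1\otimes1\otimes a+\sum\sigma r_i\otimes a_i+\sum(\varepsilon r_i\otimes\varepsilon r_{ij})\otimes a_{ij},\\
\nabla^2a&=\sum Dr_i\otimes a_i+\sum\mu(\varepsilon r_i\otimes\varepsilon r_{ij})\otimes a_{ij}.
\end{aligned}
$$
Comparing the two lines, and using exactness of $-\otimes A$, we get
$$\{a\in A:\nabla^2a=0\}=\Phi^{-1}(K\otimes A).$$
By the Lemma, this is a closed unital subalgebra of $A$. It contains $W$, so it is all of $A$.

For $r\in R$ and $u\in R\otimes A$ we have $\nabla(ru)=Dr\cdot u+(-1)^{|r|}r\cdot\nabla u$. Hence
$$\nabla^2(r\otimes a)=D^2r\otimes a+r\cdot\nabla^2a=D^2r\otimes a,$$
and therefore
$$D^2\Theta=\nabla^2(Q\theta+\Theta)=\nabla^2(\nabla\theta)=\nabla(\nabla^2\theta)=0.$$
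As $D^2=\frac12[D,D]$ is a derivation, (F2) gives $D^2=0$. Thus $D$ is a homotopy $(d+1)$-algebra structure on $Z$. ∎

## 4. Properties of the structure

### (a) The Lie part

Let $\bar R=R/I$, where $I$ is the ideal generated by the brackets of $R$. The bracket of $\bar R$ is zero. So a degree $0$ map $1+\varepsilon Y\colon A\to(k\oplus\varepsilon\bar R)\otimes A$ is a morphism exactly when $Y\colon A\to\bar R\otimes A$ is a derivation. In particular, $X$ is a derivation modulo $I$.

Let $\tau\in\bar R\otimes\mathfrak g$ be the degree $1$ element with $\tau\theta=\Theta$. Modulo $I$, the derivations $X$ and $Q+\tau$ agree on $\theta$, so they are equal. Now (5) gives
$$D\Theta\equiv-(Q+\tau)^2\theta=-\big([Q,\tau]+\tfrac12[\tau,\tau]\big)\theta=-\partial_Z\Theta-\tfrac12[\Theta,\Theta]''\pmod I.$$
This is equation (2) for the dg Lie algebra $Z[d]=\mathfrak g$. ∎

### (b) Naturality

For any complete $(d+1)$-algebra $E$, define $\widetilde E$ as in (3). Let $\mathcal X(E)$ be the set of degree $1$ maps $Y\colon A\to E\otimes A$ such that $1+\varepsilon Y\colon A\to\widetilde E\otimes A$ is a morphism and $Y\equiv Q\pmod{E^+}$.

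By (F1) for $A$, the assignment $Y\mapsto Y\theta-Q\theta$ is a bijection from $\mathcal X(E)$ to the elements of degree $d+1$ in $E^+\otimes Z$. By (F1) for $R$, these correspond to morphisms $R\to E$. So the pair $(R,X)$ represents the functor $\mathcal X$. Moreover, by §3, $D$ is the unique degree $1$ derivation of $R$ for which $(D+X)^2$ vanishes on $A$.

These two descriptions involve only the dg algebra $(A,Q)$, and not its space of generators. Hence isomorphisms of $(A,Q)$ induce isomorphisms of $(R,D)$, compatibly with composition. Since $X\equiv Q+\tau\pmod I$, their linear parts are given by conjugation on $\mathfrak g$. ∎

### (c) The product

Now let $(V,\partial)$ be a dg $d$-algebra. The convolution operations on $Z$ are those of the tensor product $A\otimes V$. Write $\operatorname{ad}_\theta=\{\theta,-\}$, an operator of degree $1$ on $Z$. Applying a derivation $\xi$ to (2) gives $\xi Q\theta=-(-1)^{|\xi|}(\partial+\operatorname{ad}_\theta)\xi\theta$. Therefore
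$$\partial_Z=Q+\partial+\operatorname{ad}_\theta,\qquad(\partial+\operatorname{ad}_\theta)Q\theta=0,\tag{7}$$
the second identity being the case $\xi=Q$. Thus $(Z,\partial_Z)$ is the twisted convolution algebra, called $a'$ in [T].

Put $u=Q\theta+\Theta$, so that $\varphi\theta=\theta+\varepsilon u$. Applying $\varphi$ to (2) gives, in $\widetilde R\otimes Z$,
$$Q\theta+\varepsilon XQ\theta=-\partial(\theta+\varepsilon u)-\tfrac12\{\theta+\varepsilon u,\theta+\varepsilon u\}.$$
By the sign rule, (1) and (3),
$$\partial(\varepsilon u)=-\varepsilon\,\partial u,\qquad\{\theta,\varepsilon u\}=\{\varepsilon u,\theta\}=-\varepsilon\operatorname{ad}_\theta u,\qquad\{\varepsilon u,\varepsilon u\}=-\varepsilon[\Theta,\Theta]'.$$
Here $[\,,]'$ combines the bracket of $R$ with the convolution product of $Z$. The term $Q\theta$ drops out of the last formula because $1\in R$ is central.

Comparing coefficients of $\varepsilon$ and using (7), we find
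$$XQ\theta=(\partial+\operatorname{ad}_\theta)\Theta+\tfrac12[\Theta,\Theta]'.$$
Since $X^2\theta=XQ\theta+X\Theta$, definition (5) becomes
$$D\Theta+\partial_Z\Theta+\tfrac12[\Theta,\Theta]'=-(X-Q)\Theta .$$
The right side lies in $(R^+)^2\otimes Z$, by (6) and because $\Theta\in R^+\otimes Z$. So modulo $(R^+)^2$ this is equation (2) for the dg commutative algebra $(Z,\partial_Z,\cdot)$. ∎

### (d) The convolution bracket

This part is independent of §3. Let $T$ be the quotient of $F_d(Z)$ by the ideal generated by brackets, with canonical element $y\in T^+\otimes Z$. The convolution dg Lie algebra is encoded by the differential $\delta$ of $T$ with
$$\delta y=-\partial_Zy-\tfrac12\{y,y\}.$$
Let $\psi$ be the $T$-linear endomorphism of the $d$-algebra $T\otimes A$ with $\psi\theta=\theta+y$. By (2) and (7),
$$(\delta+Q)\psi\theta=Q\theta+Qy+\delta y=-\partial(\theta+y)-\tfrac12\{\theta+y,\theta+y\}=\psi(\delta+Q)\theta .$$
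So $\psi$ commutes with $\delta+Q$ on $T$ and on $W$, and hence everywhere.

Since $\psi-1$ raises the weight in $T$, the series $\log\psi$ converges. It is a $T$-linear derivation, that is, an element $x\in T^+\otimes\mathfrak g$. It commutes with $\delta+Q$, which means $\delta x+[Q,x]=0$. Therefore $y'=x\theta$ satisfies
$$\delta y'=-\partial_Zy',\qquad y'\equiv y\pmod{(T^+)^2}.$$
The automorphism $y\mapsto y'$ of $T$ thus intertwines $\delta$ with its linear part. This is the required $L_\infty$-isomorphism, and the Theorem is proved. ∎

## 5. Two remarks

**The Lie bialgebra.** In [T] the structure is obtained from a shifted Lie bialgebra. Here such a bialgebra comes out as a consequence. Let $U$ be the space of generators of $R$, and let $L$ be the Lie subalgebra that it generates, so that $R=\widehat S(L)$. Then $k\oplus\varepsilon(k\oplus L)$ is a subalgebra of $\widetilde R$, and (4) implies $X(A)\subset(k\oplus L)\otimes A$. By (5) and (6),
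$$D(U)\subset L+U\cdot L,\qquad\text{and hence}\qquad D(L)\subset L+L\cdot L.$$
The second inclusion says that $D$ is the Chevalley–Eilenberg differential of a dg Lie algebra structure on a shift of the cofree Lie coalgebra dual to $L$. The fact that $D$ is a derivation of the bracket is the cocycle condition. The first inclusion says that the only nonzero operations are of the two types appearing in [CW, §3.2].

**A sign convention.** Our identification $\operatorname{Def}(V)[-d]\cong\operatorname{Hom}(V^\vee,V)$ is minus the corestriction, because coderivations were sent to minus their transposes. To use the corestriction itself, drop the minus sign in (3). The existence proof and (a), (b) are unaffected, and the product in (c) changes sign, as the substitution $z\mapsto-z$ requires.
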